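\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\integers}{{\mathbb Z}}
\def\ov{\overline}
\def\Nu{{\rm N}}
\def\Tau{{\rm T}}

\begin{document}

\title{Geometric Fibrations of Flat Orbifolds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Ratcliffe and Tschantz
that the geometric fibrations of a compact flat orbifold $E^n/\Gamma$, with connected fibers,
are exactly those determined by the normal subgroups of $\Gamma$.
A fixed point argument and a count of cosets lead from the subgroup to the fibration.
The Pythagorean theorem and a count of ranks lead back.
The only result on crystallographic groups that we assume is Bieberbach's first theorem.
\end{abstract}

\maketitle

\section{Introduction}
We write $a+A$ for the isometry $x\mapsto a+Ax$ of Euclidean space $E^n$.
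A group $\Gamma$ of isometries of $E^n$ is discrete exactly when,
for every $x$ and $R$, only finitely many of its elements move $x$ a distance at most $R$.
In that case $E^n/\Gamma$ is a flat $n$-orbifold, and its inner metric is the distance between orbits;
see Chapters 5 and 13 of Ratcliffe \cite{R}.
If $E^n/\Gamma$ is also compact, $\Gamma$ is an $n$-dimensional {\it space group}.

Maps are continuous, and orbifolds are connected.
A connected open subset of an orbifold is given its own inner metric,
which agrees locally with the ambient metric.
The following definition is due to Ratcliffe and Tschantz \cite{R-T}.

\vspace{.15in}
\noindent{\bf Definition:}
Let $M$, $B$, $F$ be flat orbifolds of dimensions $n$, $m$, $n-m$.
A surjective map $\eta:M\to B$ is a {\it geometric fibration} with {\it generic fiber} $F$
if each $y\in B$ is the center of an open ball $B(y,r)$ over which $\eta$ is identified,
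by isometries of the source and the target, with a projection
$$(F\times D)/G\longrightarrow D/G.$$
Here $D$ is the open ball of radius $r$ about $0$ in $E^m$, the point $y$ corresponds to $0$,
and $G$ is a finite group acting diagonally, by isometries on $F$
and by a faithful orthogonal representation on $D$.
Geometric fibrations $\eta_1,\eta_2$ of $M$ are {\it geometrically equivalent}
if $\eta_2=\phi\eta_1$ for some isometry $\phi$ between their bases.

\vspace{.15in}

The main theorem of \cite{R-T} says that every normal subgroup of a space group $\Gamma$
determines a geometric fibration of $E^n/\Gamma$,
and that every geometric fibration of $E^n/\Gamma$ is geometrically equivalent to one of these
(Theorems 4 and 7 of \cite{R-T}).
We prove the two halves as Theorems 2 and 3.
In Theorem 4 we recover the consequence that $E^n/\Gamma$ is a bundle over a torus
whose dimension is the first Betti number of $\Gamma$.

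The fibration we construct is that of \cite{R-T}, but the verification is shorter.
Lemmas 1 and 2 replace the computations with conjugates and powers,
the finite index argument, and the adapted lattice basis in \S\S 2--3 of \cite{R-T}.
For the converse, Ratcliffe and Tschantz choose a generic fiber, identify its stabilizer,
compute that the stabilizer is normal, and apply Bieberbach's theorem to it.
We need none of these steps, since counting ranks produces a suitable normal subgroup of translations.
Both proofs require that the fibers lift to parallel planes in $E^n$.
This is inferred in \cite{R-T}, without details, from the fibers being totally geodesic and parallel.
We prove it from distances alone, treating singular and ordinary points alike,
so that no isometry has to be lifted to an orbifold chart.

The closest later works are the sequel \cite{R-T2}, which quotes the theorem from \cite{R-T},
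and the papers of Derdzinski and Piccione \cite{D-P} and Bettiol et al.~\cite{B-P},
which study the foliation of a closed flat manifold defined by a given invariant subspace.

\section{Normal Subgroups and Their Completions}

From now on, $\Gamma$ is an $n$-dimensional space group,
$\Tau$ is its subgroup of translations, and $L=\{a: a+I\in\Tau\}$.
For the next theorem, see \S 7.5 of Ratcliffe \cite{R}.

\begin{theorem}
{\rm (Bieberbach's First Theorem)}
The index of $\Tau$ in $\Gamma$ is finite, and $L$ is generated by a basis of $E^n$.
\end{theorem}

Call a vector subspace $V$ of $E^n$ {\it invariant} if $AV=V$ for all $a+A\in\Gamma$.
Then $W=V^\perp$ is also invariant, and so $\Gamma$ acts diagonally on $E^n=V\times W$,
by isometries of each factor.
We identify $W$ with $E^n/V$ and write $\gamma\cdot w$ for the action on $W$.
By Theorem 1, the group $\Tau$ acts on $W$ by translations whose vectors span $W$.

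Let $\Nu$ be a normal subgroup of $\Gamma$, and let $V={\rm Span}(\Nu)$
be the span of the vectors $b$ with $b+I\in\Nu$.
This subspace is invariant, since $a+A$ conjugates $b+I$ to $Ab+I$.
The {\it completion} of $\Nu$ is the kernel of the action of $\Gamma$ on $W$, namely
$$\ov\Nu=\{a+A\in\Gamma:\ a\in V\ \hbox{and}\ W\subseteq{\rm Fix}(A)\},$$
and $\Nu$ is {\it complete} if $\Nu=\ov\Nu$.
Thus a complete normal subgroup is determined by its span.

The first lemma is Theorem 2(2) of \cite{R-T}; see also Theorem 17 of Farkas \cite{Farkas}.
We start from a fixed point, as in \cite{R-T}, and finish with the familiar argument
that a space group has no nontrivial finite normal subgroup.

\begin{lemma}
The group $\Nu$ is contained in $\ov\Nu$, and $\ov\Nu$ is complete, with span $V$.
\end{lemma}
\begin{proof}
The subgroup $\Nu\cap\Tau$ has finite index in $\Nu$ and acts trivially on $W$.
Hence each $\Nu$-orbit in $W$ is finite, and $\Nu$ fixes its centroid.
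The fixed set of $\Nu$ in $W$ is therefore a nonempty affine subspace.
It is preserved by $\Tau$, since $\Nu$ is normal, and so it is all of $W$.
Thus $\Nu\subseteq\ov\Nu$.
The translations in $\ov\Nu$ have their vectors in $V$,
whence ${\rm Span}(\ov\Nu)=V$ and $\ov\Nu$ is complete.
\end{proof}

\begin{lemma}
If $w\in W$ and $R\geq 0$, then the elements $\gamma$ of $\Gamma$
with $|\gamma\cdot w-w|\leq R$ lie in finitely many cosets of $\Nu$.
\end{lemma}
\begin{proof}
The translation vectors of $\Nu$ form a group that spans $V$,
and so there is a $c$ such that every point of $V$ is within $c$ of one of them.
Given $\gamma$, choose $\tau\in\Nu\cap\Tau$ so that the $V$-coordinate of $\tau\gamma(0,w)$
has length at most $c$.
Then $\tau\gamma$ moves the point $(0,w)$ of $E^n$ a distance at most $c+R$,
which leaves only finitely many possibilities for $\tau\gamma$.
\end{proof}

\section{From Normal Subgroups to Fibrations}

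The next theorem contains Theorem 4 of \cite{R-T}.
We view $E^n/\Gamma$ as a quotient of a product,
as in the generalized Calabi construction of \cite{R-T2}.

\begin{theorem}
Let $\Nu$ be a normal subgroup of an $n$-dimensional space group $\Gamma$,
and put $V={\rm Span}(\Nu)$, $W=E^n/V$, and $\Delta=\Gamma/\ov\Nu$.
Then $\Nu$ has finite index in $\ov\Nu$,
the groups $\ov\Nu$ and $\Delta$ act effectively as space groups on $V$ and $W$, respectively,
and the natural map
$$\eta_\Nu:E^n/\Gamma\longrightarrow W/\Delta$$
is a geometric fibration with generic fiber $F=V/\ov\Nu$.
\end{theorem}
\begin{proof}
By Lemmas 1 and 2, the index of $\Nu$ in $\ov\Nu$ is finite,
and the effective action of $\Delta$ on $W$ is discrete.
The space $W/\Delta$ is compact, being an image of $E^n/\Gamma$.
As $\ov\Nu$ acts trivially on $W$, it acts effectively and discretely on $V$,
and $F$ is compact because ${\rm Span}(\ov\Nu)=V$.
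Moreover $E^n/\ov\Nu=F\times W$.
Hence $\eta_\Nu$ is the projection $(F\times W)/\Delta\to W/\Delta$, with $\Delta$ acting diagonally.

Let $y=\Delta w$, and let $G$ be the finite stabilizer of $w$ in $\Delta$.
Choose $r>0$ so that every element of $\Delta$ outside $G$ moves $w$ at least $2r$,
and let $D$ be the open ball of radius $r$ about $w$ in $W$.
With $w$ as origin, $G$ acts faithfully and orthogonally on $D$.
The other elements of $\Delta$ move the open sets $D$ and $F\times D$ off themselves.
Therefore the natural maps
$$D/G\longrightarrow B(y,r)\quad\hbox{and}\quad(F\times D)/G\longrightarrow\eta_\Nu^{-1}(B(y,r))$$
are bijective local isometries, and hence isometries of the inner metrics.
They commute with the projections, as required.
\end{proof}

\section{The Distance to a Fiber}

By Moreau's theorem \cite{Moreau}, mutually polar convex cones satisfy identity (1) below.
The next lemma is a local converse, in which bounds on dimension force the cones to be subspaces.
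Its half-space argument is like that of Soltan \cite{Soltan},
who proved a converse in terms of metric projections onto convex sets.

\begin{lemma}
Let $P$ and $Q$ be closed subsets of $E^n$ containing $0$,
of Hausdorff dimensions at most $n-m$ and $m$, respectively.
Suppose that
\begin{equation}
|z|^2=d(z,P)^2+d(z,Q)^2
\end{equation}
for all $z$ near $0$.
Then $P$ coincides near $0$ with a vector subspace of dimension $n-m$.
\end{lemma}
\begin{proof}
Let (1) hold on $U=B(0,2\epsilon)$.
A point $z$ of $U$ lies in $P$ if and only if $d(z,Q)=|z|$, that is, if and only if
$$2\langle z,q\rangle\leq|q|^2\quad\hbox{for all}\ q\in Q.$$
Hence $P\cap U$ is convex, and by symmetry so is $Q\cap U$.
Let $V$ and $W$ be their spans.
A convex set containing $0$ has interior in its span, and so $\dim V\leq n-m$ and $\dim W\leq m$.

Let $z\in W^\perp$ with $|z|<\epsilon$.
The displayed inequality holds for $q\in Q\cap U$ because $\langle z,q\rangle=0$,
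and for the other $q$ because $2|z|\leq|q|$. Therefore
$$W^\perp\cap B(0,\epsilon)\ \subseteq\ P\cap B(0,\epsilon)\ \subseteq\ V\cap B(0,\epsilon).$$
As $\dim W^\perp\geq n-m\geq\dim V$, equality holds throughout.
\end{proof}

\begin{lemma}
Let $\eta:E^n/\Gamma\to B$ be a geometric fibration over a flat $m$-orbifold,
let $\pi:E^n\to E^n/\Gamma$ be the quotient map, and let $f=\eta\pi$.
For each $x\in E^n$ there is a unique vector subspace $V_x$ of dimension $n-m$ such that
\begin{equation}
d(f(z),f(x))=d(z,V_x+x)\quad\hbox{for all $z$ near $x$.}
\end{equation}
\end{lemma}
\begin{proof}
Use the model $(F\times D)/G$ at $y=f(x)$, and write $\pi(x)=[q,0]$.
Let $X=\eta^{-1}(y)$, which is the image of $F\times\{0\}$,
and let $Y$ be the image of $\{q\}\times D'$, where $D'\subset D$ is the closed ball of radius $r/2$ about $0$.
For $u=[p,w]$ near $\pi(x)$, the product metric gives
$$d(u,X)=|w|=d(\eta(u),y),\qquad d(u,Y)=d(p,Gq),$$
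$$d(u,\pi(x))^2=|w|^2+d(p,Gq)^2.$$
These distances involve only points near $\pi(x)$,
and so they are the same in the model as in $E^n/\Gamma$.
Now $d(\pi(z),S)=d(z,\pi^{-1}(S))$ for every subset $S$ of $E^n/\Gamma$,
and $d(\pi(z),\pi(x))=|z-x|$ for $z$ near $x$.
Hence the closed sets $P=\pi^{-1}(X)$ and $Q=\pi^{-1}(Y)$ satisfy (1), with $x$ as origin,
and $d(f(z),f(x))=d(z,P)$ for $z$ near $x$.

The compact sets $X$ and $Y$ are finite unions of Lipschitz images of Euclidean balls
of dimensions $n-m$ and $m$, and so these numbers bound their Hausdorff dimensions.
The same bounds hold for $P$ and $Q$.
Indeed, the preimage of a ball of radius $\epsilon\leq 1$ is the union of the $\epsilon$-balls
about the points of one orbit, and the number of these that meet $B(0,R)$
is at most the number of $\gamma\in\Gamma$ with $|\gamma(0)|\leq 2R+2$.
By Lemma 3, the set $P$ coincides near $x$ with an $(n-m)$-plane $V_x+x$, which proves (2).
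The zeros of (2) determine $V_x$.
\end{proof}

\section{From Fibrations to Normal Subgroups}

The next theorem contains Theorem 7 of \cite{R-T}.
The rank count in its proof is a standard test for a subspace to be spanned by lattice vectors;
see \S 3 of Bettiol et al.~\cite{B-P}.

\begin{theorem}
Let $\Gamma$ be an $n$-dimensional space group, and let $\eta:E^n/\Gamma\to B$ be a geometric fibration
over a flat $m$-orbifold, with connected generic fiber $F$.
Then $\eta$ is geometrically equivalent to $\eta_\Nu$
for a unique complete normal subgroup $\Nu$ of $\Gamma$.
\end{theorem}
\begin{proof}
Let $f$ and $V_x$ be as in Lemma 4. Let $z$ be near $x$, and let $v\in V_z$.
By (2) at $z$, the point $f(z+tv)$ is constant for small $t$.
By (2) at $x$, so is $d(z+tv,V_x+x)^2$.
This is a polynomial in $t$ in which $t^2$ has coefficient $d(v,V_x)^2$.
Hence $v\in V_x$, and so $V_z=V_x$.
As $E^n$ is connected, all the $V_x$ equal one subspace $V$.
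It is invariant, since $f\gamma=f$ for all $\gamma\in\Gamma$ and $V_x$ is unique.

Let $W=V^\perp$.
By (2), the map $f$ is locally constant, hence constant, on each coset of $V$.
Thus $f(v,w)=g(w)$ for a $\Gamma$-invariant map $g:W\to B$, and for each $w\in W$ we have
\begin{equation}
d(g(u),g(w))=|u-w|\quad\hbox{for all $u\in W$ near $w$.}
\end{equation}
The projection of $L$ to $W$ is the orbit $\Tau\cdot 0$, on which $g$ is constant.
By (3), it is a discrete subgroup of $W$, and so it has rank at most $m$.
The kernel $L\cap V$ then has rank at least $n-m$ and, being discrete, spans $V$.
Therefore $\{a+I:a\in L\cap V\}$ is a normal subgroup of $\Gamma$ with span $V$.
Let $\Nu$ be its completion, and let $\Delta=\Gamma/\Nu$.

The map $g$ induces a surjective map $\phi:W/\Delta\to B$ with $\phi\eta_\Nu=\eta$.
As $\Delta$ is discrete, (3) shows that for each $s\in W/\Delta$,
\begin{equation}
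d(\phi(s'),\phi(s))=d(s',s)\quad\hbox{for all $s'$ near $s$.}
\end{equation}
Hence each set $\phi^{-1}(y)=\eta_\Nu(\eta^{-1}(y))$ is discrete.
It is also connected, being an image of $F$.
So $\phi$ is bijective, and it is a homeomorphism because $W/\Delta$ is compact.
If $c:[0,1]\to W/\Delta$ is a rectifiable path, then the largest $t$ such that
$$d(\phi c(0),\phi c(t))\leq{\rm length}(c|_{[0,t]})$$
is $1$, by (4). As the metric is inner, $\phi$ does not increase distances.
The same argument applies to $\phi^{-1}$, and so $\phi$ is an isometry.

Finally, suppose $\eta$ is geometrically equivalent to $\eta_{\Nu'}$ with $\Nu'$ complete.
Then $f$ and $\eta_{\Nu'}\pi$ have the same level set through $0$.
Near $0$, this set coincides with $V$ by (2), and with ${\rm Span}(\Nu')$ by Lemma 2.
Hence ${\rm Span}(\Nu')=V$, and so $\Nu'=\Nu$.
\end{proof}

\section{Fiber Bundles over Tori}

A geometric fibration in which all the groups $G$ are trivial is a {\it geometric fiber bundle}.
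We end with Theorem 14 of \cite{R-T}, which follows from Theorems 2 and 3 much as it does there.

\begin{theorem}
Let $\beta_1$ be the first Betti number of an $n$-dimensional space group $\Gamma$.
Up to geometric equivalence, $E^n/\Gamma$ is in exactly one way a geometric fiber bundle,
with connected fiber, over a flat torus of dimension $\beta_1$.
The fibers are totally geodesic.
\end{theorem}
\begin{proof}
The preimage $\Nu$ of the torsion subgroup of $\Gamma/[\Gamma,\Gamma]$
is the only normal subgroup of $\Gamma$ with quotient $\integers^{\beta_1}$.
It is complete, since $\ov\Nu/\Nu$ is a finite subgroup of this quotient.
In the notation of Theorem 2, each element of $\Delta$ commutes with translations
whose vectors span $W$, and so is itself a translation.
Hence $\Delta$ acts freely, and $\eta_\Nu$ is a geometric fiber bundle
over the flat $\beta_1$-torus $W/\Delta$.
The fibers are the images of the cosets of $V$, and so are totally geodesic.

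By Theorem 3, any other such bundle is equivalent to some $\eta_{\Nu'}$, with $\Nu'$ complete,
whose base $W'/\Delta'$ is isometric to a flat $\beta_1$-torus.
A small ball about the image of a point with stabilizer $G$ has $1/|G|$ times the Euclidean volume,
and so $\Delta'$ acts freely.
Thus $\Gamma/\Nu'=\Delta'$ is the fundamental group $\integers^{\beta_1}$ of the base,
and $\Nu'=\Nu$.
\end{proof}

\end{document}
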